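\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Convolution factors of the Lebesgue measure on a cube]
{A short proof that the convolution factors of the Lebesgue measure on a cube are spectral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabardo and Lai proved that two positive Borel measures whose convolution is the Lebesgue measure on $[0,1]^d$ are both spectral, and that they have spectra whose direct sum is $\Z^d$. We give a short, self-contained proof which treats all dimensions and all types of factors at once. A single sign comparison splits off an arithmetic progression from one of the two measures. What remains is a factorization of the Lebesgue measure on a smaller box, and this identity itself gives the estimate needed for completeness.
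\end{abstract}

\maketitle

\section{Introduction}

For $\lambda\in\R^d$, write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A finite positive Borel measure $\mu$ on $\R^d$ is called \emph{spectral} if $L^2(\mu)$ has an orthogonal basis of the form $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. The subject began with Fuglede's conjecture \cite{Fu} that the Lebesgue measure on a set is spectral exactly when the set tiles by translations. The conjecture is false in general (\cite{T,KM}; see the recent preprint \cite{Z} for the plane), but tilings remain a main source of examples. Singular measures can also be spectral, as Jorgensen and Pedersen \cite{JP} showed for the one-fourth Cantor measure.

\medskip

Gabardo and Lai \cite{GL} linked these two kinds of examples through convolution. To state their result, we write $\Leb_E$ for the normalized Lebesgue measure on $E$ and $\delta_x$ for the unit mass at $x$. The notation $A\oplus B=C$ means that $(a,b)\mapsto a+b$ is a bijection from $A\times B$ onto $C$.

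\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{main}
Let $d\geq1$ and let $\mu$, $\nu$ be positive Borel measures on $\R^d$ with $\mu\ast\nu=\Leb_{[0,1]^d}$. Then $\mu$ and $\nu$ are spectral, and they have spectra $\Lambda_\mu$ and $\Lambda_\nu$ such that
\[
\Lambda_\mu\oplus\Lambda_\nu=\Z^d.
\]
\end{theorem}

The proof in \cite{GL}, which is the only earlier proof of the whole theorem known to us, has three parts. The first is the classification of the factorizations of $\Leb_{[0,1]}$, due to Lewis \cite{Le}. It goes through the symmetry of the factors and the arithmetic of the zeros of their Fourier transforms, with different arguments for an even and an odd first zero. The second part treats the two resulting types of factorization separately. The singular type requires the Jorgensen--Pedersen criterion, analytic continuation and an estimate of an infinite product, along the lines of \cite{DHL} (see also the independent work \cite{AH}). The third part is an induction on the dimension, again with two cases. Later criteria such as \cite[Theorem 3.3]{LW} can replace some of the second part, but they take the convolution structure and the product estimate as hypotheses.

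\medskip

The proof given here rests on two observations.

\medskip

(1) If the appropriate factor is cut at the right place, then the convolution of the left piece with the other factor differs from the indicator function of a slab by a function which has the sign of $\sin(2\pi Nx_1)$ and is orthogonal to it. The difference is therefore zero. This works directly in $\R^d$, for even and odd $N$ alike, and it uses no symmetry.

\medskip

(2) After $k$ such cuts, the remaining measures satisfy $\alpha_k\ast\beta_k=\Leb_{R_k}$ for a small box $R_k$. Hence $|\widehat{\alpha_k}|\geq|\widehat{\Leb_{R_k}}|$, and there is no infinite product to estimate. If the frequencies are kept roughly centered at the origin, this inequality gives completeness, and the same centering gives the tiling of $\Z^d$. It does not matter whether the factors are discrete, singular or absolutely continuous.

\medskip

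Several ideas are borrowed. Testing against a trigonometric polynomial, and cutting a factor in order to integrate against a sine, are ideas of Lewis, which we know from \cite[Lemmas 2.4 and 2.5]{GL}; observation (1) is a streamlining of that argument. The cancellation of a common factor and the finite spectra appear in \cite[Lemma 5.3 and Proposition 3.1]{GL}, and the centering replaces a choice of alternating signs made there. Deducing completeness from a lower bound on the tails goes back to Strichartz \cite{S}. We do it with step functions, as in Lai and Wang \cite[Section 3]{LW}, who extend work of Dutkay and Lai. No result of these papers is assumed below.

\medskip

Section 2 contains the splitting step and its iteration. Theorem \ref{main} is proved in Section 3, and Section 4 has a few closing remarks.

\section{Factorization of the Lebesgue measure on a box}

We use the Fourier transform $\widehat\mu(\xi)=\int e^{-2\pi i\langle\xi,x\rangle}\,d\mu(x)$ and denote the standard basis of $\R^d$ by $u_1,\dots,u_d$. Let $R=[0,\ell_1)\times\cdots\times[0,\ell_d)$. Adapting a term from \cite{GL}, we call $(\mu,\nu)$ a \emph{complementary pair} for $R$ if $\mu$ and $\nu$ are probability measures supported in $[0,\infty)^d$ and $\mu\ast\nu=\Leb_R$. In that case $\mu\{x_p\geq\ell_p\}\leq(\mu\ast\nu)\{x_p\geq\ell_p\}=0$ for each $p$, and likewise for $\nu$. So both measures are carried by the half-open box:
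\begin{equation}\label{halfopen}
\mu(R)=\nu(R)=1.
\end{equation}

It suffices to prove Theorem \ref{main} for complementary pairs for $[0,1)^d$. Indeed, the total masses of $\mu$ and $\nu$ have product $1$, so we can normalize both to be $1$. The closure of $\supp\mu+\supp\nu$ is $[0,1]^d$. Hence both supports are compact, and the minima of each coordinate on the two supports add up to $0$. Translating $\mu$ and $\nu$ by opposite vectors makes all these minima $0$. Neither operation changes the spectra.

\begin{theorem}\label{split}
Let $(\mu,\nu)$ be a complementary pair for $R$ and let $1\leq p\leq d$. After interchanging $\mu$ and $\nu$ if necessary, there are an integer $N\geq2$ and a measure $\mu'$ such that
\[
\mu=\sigma\ast\mu',\qquad\text{where}\quad \sigma=\frac1N\sum_{r=0}^{N-1}\delta_{r\ell_pu_p/N},
\]
and $(\mu',\nu)$ is a complementary pair for the box $R'$ obtained from $R$ by replacing $\ell_p$ with $\ell_p/N$.
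\end{theorem}

The proof needs one lemma on the line.

\begin{Lem}\label{length}
Let $N\geq2$ and let $\tau$ be a probability measure supported in $[0,b]$ with $\widehat\tau(1)=\cdots=\widehat\tau(N-1)=0$. Then $b\geq1-1/N$.
\end{Lem}

\begin{proof}
Let
\[
T(x)=\sin(\pi Nx)\prod_{j=1}^{N-2}\sin\Big(\pi\Big(\frac jN-x\Big)\Big).
\]
The product over $j$ is a linear combination of the functions $e^{\pi imx}$ with $|m|\leq N-2$ and $m\equiv N\pmod 2$. Thus $T$ is a linear combination of the functions $e^{2\pi inx}$ with $1\leq|n|\leq N-1$. Since $\widehat\tau(-n)=\overline{\widehat\tau(n)}$, we get $\int T(x+s)\,d\tau(x)=0$ for every real $s$.

In the interval $(0,1-1/N)$, both $\sin(\pi Nx)$ and the product over $j$ start out positive and change sign exactly at the points $j/N$, $1\leq j\leq N-2$. So $T>0$ there, except at these points. If $\epsilon=1-1/N-b$ were positive, we would have $\int_0^\epsilon T(x+s)\,ds>0$ for all $x\in[0,b]$, and integration with respect to $\tau$ would give a contradiction.
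\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By rescaling and permuting the coordinates, we may take $R=[0,1)^d$ and $p=1$. Then
\begin{equation}\label{sinc}
\widehat\mu(\xi u_1)\,\widehat\nu(\xi u_1)=e^{-\pi i\xi}\,\frac{\sin\pi\xi}{\pi\xi},\qquad\xi\in\R.
\end{equation}
Both factors on the left are smooth and the zero at $\xi=1$ is simple, so we can label the measures in such a way that $\widehat\nu(u_1)\neq0$. Let $a$ be the maximum of $x_1$ on $\supp\nu$. The first marginal of $\mu$ is then supported in $[0,1-a]$.

\medskip

\noindent\emph{The choice of $N$.} If $a=0$, let $N=2$. Suppose that $a>0$. Whenever $n\geq 2$ and $\widehat\nu$ is nonzero at $u_1,2u_1,\dots,(n-1)u_1$, equation \eqref{sinc} shows that $\widehat\mu$ vanishes at these points, and Lemma \ref{length}, applied to the first marginal of $\mu$, gives $a\leq1/n$. This cannot hold for all $n$, so there is a least positive integer $N$ with $\widehat\nu(Nu_1)=0$, and the bound applies with $n=N$. In either case, $N\geq2$ and $a\leq1/N$.

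\medskip

\noindent\emph{The cut.} Let $t=1/N-a/2$ and let $\rho$ be the restriction of $\mu$ to $\{x_1<t\}$. As $0\leq\rho\ast\nu\leq\Leb_R$, the measure $\rho\ast\nu$ has a density $g$ with $0\leq g\leq\chi_R$. We have $g=0$ on $\{x_1>t+a\}$. We also have $g=\chi_R$ on $\{x_1<t\}$, because $(\mu-\rho)\ast\nu$ is supported in $\{x_1\geq t\}$. With $R'=[0,1/N)\times[0,1)^{d-1}$, the function $h=g-\chi_{R'}$ therefore satisfies, almost everywhere,
\[
h=0\ \text{ if }\Big|x_1-\frac1N\Big|>\frac a2,\qquad
h\leq0\ \text{ if }x_1<\frac1N,\qquad
h\geq0\ \text{ if }x_1>\frac1N.
\]
We claim that $h=0$ almost everywhere. This is clear if $a=0$. If $a>0$, then
\[
\widehat h(Nu_1)=\widehat\rho(Nu_1)\,\widehat\nu(Nu_1)-\widehat{\chi_{R'}}(Nu_1)=0.
\]
Since $a\leq1/N$, the function $\sin(2\pi Nx_1)$ has the sign of $x_1-1/N$ when $|x_1-1/N|<a/2$. Taking imaginary parts, we obtain
\[
0=\int h(x)\sin(2\pi Nx_1)\,dx=\int|h(x)|\,|\sin(2\pi Nx_1)|\,dx,
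\]
which proves the claim.

\medskip

It follows that $\mu'=N\rho$ satisfies $\mu'\ast\nu=\Leb_{R'}$, so $(\mu',\nu)$ is a complementary pair for $R'$. Moreover,
\[
\sigma\ast\mu'\ast\nu=\sigma\ast\Leb_{R'}=\Leb_R=\mu\ast\nu.
\]
As $\widehat\nu\neq0$ on the dense set where $\widehat{\Leb_R}\neq0$, the continuous functions $\widehat\sigma\,\widehat{\mu'}$ and $\widehat\mu$ are equal. Hence $\mu=\sigma\ast\mu'$.
\end{proof}

Now let $(\mu,\nu)$ be a complementary pair for $[0,1)^d$. We apply Theorem \ref{split} indefinitely, each time to the pair left by the previous step, in directions $p_1,p_2,\dots$ which run cyclically through $1,\dots,d$. Let $N_k\geq2$ be the integer found at step $k$, and put
\[
M_{k,p}=\prod_{j\leq k,\ p_j=p}N_j,\qquad m_k=M_{k-1,p_k},\qquad R_k=\prod_{p=1}^d\Big[0,\frac1{M_{k,p}}\Big).
\]
Thus $R_k$ is the box left after $k$ steps, and $M_{k,p}\to\infty$ as $k\to\infty$ for each $p$. Step $k$ removes the factor
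\[
\sigma_k=\frac1{N_k}\sum_{r=0}^{N_k-1}\delta_{ru_{p_k}/(m_kN_k)}
\]
either from what remains of $\mu$ or from what remains of $\nu$. Let $S$ be the set of steps of the first kind. Let $\mu_k$ be the convolution of the $\sigma_j$ with $j\leq k$, $j\in S$, and let $\nu_k$ be that of the $\sigma_j$ with $j\leq k$, $j\notin S$ (an empty convolution is $\delta_0$). Then
\begin{equation}\label{stage}
\mu=\mu_k\ast\alpha_k,\qquad\nu=\nu_k\ast\beta_k,\qquad\alpha_k\ast\beta_k=\Leb_{R_k},
\end{equation}
where $(\alpha_k,\beta_k)$ is a complementary pair for $R_k$.

\medskip

Only \eqref{stage} is used in the next section. We note in passing that it contains Lewis's classification (the case $d=1$ below) and the product decomposition of \cite[Theorem 5.1]{GL}.

\begin{Cor}
The measure $\mu$ is the finite or infinite convolution of the $\sigma_j$ with $j\in S$, and $\nu$ is that of the $\sigma_j$ with $j\notin S$. Each of them is the product of its one-dimensional marginals.
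\end{Cor}

\begin{proof}
The boxes $R_k$ shrink to the origin, so $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly. Each $\sigma_j$ lives on a coordinate axis, so $\mu_k$ and $\nu_k$ are product measures, and so are their limits.
\end{proof}

\section{The spectral and tiling properties}

We keep the notation above. To the factor $\sigma_k$ we attach the set of frequencies
\[
D_k=\{m_kn\,u_{p_k}:n\in J_k\},
\]
where $J_k$ is a set of $N_k$ consecutive integers containing $0$. We first choose the sets $J_k$ so that the sums of the $D_k$ stay roughly centered.

\begin{Prop}\label{center}
The sets $J_k$ can be chosen so that, for every $k$,
\[
D_1\oplus\cdots\oplus D_k=I_{k,1}\times\cdots\times I_{k,d},
\]
where $I_{k,p}$ is a set of $M_{k,p}$ consecutive integers whose midpoint has absolute value at most $M_{k,p}/4$. In particular,
\begin{equation}\label{sandwich}
\Z\cap\big(-\tfrac14M_{k,p},\tfrac14M_{k,p}\big)\subset I_{k,p}\subset\big[-\tfrac34M_{k,p},\tfrac34M_{k,p}\big].
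\end{equation}
\end{Prop}

\begin{proof}
We use induction, starting from $I_{0,p}=\{0\}$. Adding $D_k$ changes only the set $I=I_{k-1,p_k}$, which has $m_k$ elements and a midpoint $c$ with $|c|\leq m_k/4$. It becomes $I\oplus m_kJ_k$, a set of $m_kN_k$ consecutive integers with midpoint $c+m_kc'$, where $c'$ is the midpoint of $J_k$. Take $c'=0$ if $N_k$ is odd, and $c'=\pm1/2$ with $cc'\leq0$ if $N_k$ is even. Then $0\in J_k$ and $|c+m_kc'|\leq m_k/2\leq m_kN_k/4$.
\end{proof}

With this choice, define
\[
\Lambda_k=\bigoplus_{j\leq k,\ j\in S}D_j,\qquad\Gamma_k=\bigoplus_{j\leq k,\ j\notin S}D_j,
\]
an empty sum being $\{0\}$. These sets contain $0$ and increase with $k$.

\begin{Prop}\label{finite}
The sets $\Lambda_k$ and $\Gamma_k$ are spectra of $\mu_k$ and $\nu_k$, respectively.
\end{Prop}

\begin{proof}
Let $\lambda\neq\lambda'$ be in $\Lambda_k$, and let $j\in S$ be the first index at which their summands differ. If $l>j$ and $p_l=p_j$, then $m_jN_j$ divides $m_l$. So the $p_j$-th coordinate of $\lambda-\lambda'$ equals $m_jn$ for an integer $n$ not divisible by $N_j$, and
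\[
\widehat{\sigma_j}(\lambda-\lambda')=\frac1{N_j}\sum_{r=0}^{N_j-1}e^{-2\pi irn/N_j}=0.
\]
Hence $\widehat{\mu_k}(\lambda-\lambda')=0$, and $E(\Lambda_k)$ is orthonormal in $L^2(\mu_k)$. It is a basis because $\mu_k$ has at most $\prod_{j\leq k,\,j\in S}N_j=|\Lambda_k|$ atoms. The same proof applies to $\nu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda_\mu=\bigcup_k\Lambda_k$ and $\Lambda_\nu=\bigcup_k\Gamma_k$. By the first inclusion in \eqref{sandwich}, the sets $\Lambda_k\oplus\Gamma_k=\prod_pI_{k,p}$ exhaust $\Z^d$. Since both unions are increasing, $\Lambda_\mu\oplus\Lambda_\nu=\Z^d$.

\medskip

The roles of the two measures are symmetric, so it remains to show that $\Lambda_\mu$ is a spectrum of $\mu$. By Proposition \ref{finite} and the identity $\widehat\mu=\widehat{\mu_k}\,\widehat{\alpha_k}$, the system $E(\Lambda_\mu)$ is orthonormal in $L^2(\mu)$. Let $P$ be the orthogonal projection onto its closed span.

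If $\lambda\in\Lambda_k$, then $|\lambda_p|\leq\frac34M_{k,p}$ for all $p$, by \eqref{sandwich}. We have $|\widehat{\beta_k}|\leq1$, and $(\sin x)/x\geq1/4$ for $|x|\leq3\pi/4$ (with the value $1$ at $x=0$). So \eqref{stage} gives
\begin{equation}\label{tail}
|\widehat{\alpha_k}(\lambda)|\geq|\widehat{\alpha_k}(\lambda)\,\widehat{\beta_k}(\lambda)|
=\prod_{p=1}^d\frac{\sin(\pi\lambda_p/M_{k,p})}{\pi\lambda_p/M_{k,p}}\geq4^{-d},\qquad\lambda\in\Lambda_k.
\end{equation}

Let $G_k=\prod_pM_{k,p}^{-1}\Z$, and let $f$ be a function which is constant on each of the cells $x+R_k$, $x\in G_k$. The measure $\mu_k$ is carried by $G_k$, and $\alpha_k$ is carried by $R_k$ by \eqref{halfopen}. Hence $f(x+y)=f(x)$ for $(\mu_k\otimes\alpha_k)$-almost every $(x,y)$. As $\mu=\mu_k\ast\alpha_k$, it follows that
\[
\|f\|_{L^2(\mu)}=\|f\|_{L^2(\mu_k)},\qquad
\langle f,e_\lambda\rangle_{L^2(\mu)}=\widehat{\alpha_k}(\lambda)\,\langle f,e_\lambda\rangle_{L^2(\mu_k)}.
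\]
By \eqref{tail} and Parseval's identity in $L^2(\mu_k)$,
\[
\|Pf\|_{L^2(\mu)}^2\geq\sum_{\lambda\in\Lambda_k}|\langle f,e_\lambda\rangle_{L^2(\mu)}|^2
\geq16^{-d}\sum_{\lambda\in\Lambda_k}|\langle f,e_\lambda\rangle_{L^2(\mu_k)}|^2
=16^{-d}\|f\|_{L^2(\mu)}^2.
\]
The diameter of $R_k$ tends to $0$. So, as $k$ varies, these step functions approximate every continuous function uniformly on $[0,1]^d$, and they are dense in $L^2(\mu)$. The inequality $\|Pf\|\geq4^{-d}\|f\|$ therefore holds for all $f\in L^2(\mu)$. Thus $P$ has trivial kernel, and $E(\Lambda_\mu)$ is complete.
\end{proof}

\section{Remarks and an open question}

Some care in choosing the sets $J_k$ is unavoidable. For $\mu=\Leb_{[0,1]}$ and $\nu=\delta_0$, the choice $J_k=\{0,\dots,N_k-1\}$ produces only the nonnegative integers, which are not a spectrum. Proposition \ref{center} is what allows such factors to be handled together with the singular ones.

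\medskip

By an affine change of variables, Theorem \ref{main} holds for every parallelepiped, with $\Z^d$ replaced by the dual of the lattice generated by its edges. It does not extend to all fundamental domains of lattices, as Gabardo and Lai observed using the example in \cite{KM}.

\medskip

Finally, the two spectra above are built simultaneously. The argument therefore does not settle question (Q4) of \cite{GL}: when $\mu\ast\nu=\Leb_{[0,1]}$, can a \emph{prescribed} spectrum of $\mu$ always be complemented in $\Z$ by a spectrum of $\nu$?

\end{document}
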